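\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\algo}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title[The $q$-Nekrasov--Okounkov formula]
{A bijective proof of the $q$-Nekrasov--Okounkov hook-length formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a bijective proof of the $q$-analog of the Nekrasov--Okounkov formula,
which evaluates a sum of hook-length products over all partitions. The bijection
uses neither the involution principle nor the cancellation of a common factor. A
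filling of a Ferrers diagram is converted into a surface by local rules of
Robinson--Schensted--Knuth type, the surface is turned through a right angle, and
it is then taken apart by the same rules. On a half-plane the construction proves
a Nekrasov--Okounkov formula for shifted hook-lengths. It also gives a bijective
explanation of the symmetry of the elliptic Nekrasov--Okounkov sum in its two
nomes.
\end{abstract}

\maketitle

\section{Introduction}

We identify a partition $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ with its Ferrers
diagram, the set of cells $(i,j)$ with $1\le j\le\lambda_i$, drawn in matrix
coordinates. Its size is $|\lambda|$ and its conjugate is $\lambda'$. The
\emph{hook-length} of the cell $c=(i,j)$ is $h(c)=\lambda_i-j+\lambda'_j-i+1$.

If $\lambda$ is \emph{strict}, with parts $\lambda_1>\dots>\lambda_r>0$, its
\emph{shifted diagram} consists of the cells $(i,j)$ with $i\le j<i+\lambda_i$. The
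\emph{shifted hook-lengths} $h^*(c)$ decrease along each row, and those in row $i$
are (see \cite[III.8]{Mac})
\begin{equation}\label{shooks}
\lambda_i+\lambda_j\ \ (i<j\le r),\qquad \lambda_i,\qquad
\lambda_i-m\ \ (0<m<\lambda_i,\ m\text{ not a part}).
\end{equation}
The value $\lambda_i$ occurs in column $r$.

The classical hook-length formulas count standard tableaux of one fixed shape. The
formula considered here sums over all shapes. Put
$$
\varphi(z)=\frac{(1+uz)(1+u^{-1}z)}{(1-z)^2}.
$$

\begin{theo}[\cite{DH},\cite{INRS}]\label{qno}
As formal power series in $T$ and $q$,
\begin{equation}\label{eqno}
\sum_{\lambda}T^{|\lambda|}\prod_{c\in\lambda}\varphi\big(q^{h(c)}\big)
=\prod_{n\ge1}\frac1{1-T^n}\prod_{i,j,n\ge1}\varphi\big(T^nq^{i+j-1}\big).
\end{equation}
\end{theo}

For instance, the coefficient of $T^2q^2$ is $6(u+2+u^{-1})$ on both sides. Setting
$u=-q^s$ and letting $q\to1$ gives the \emph{Nekrasov--Okounkov formula}
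\begin{equation}\label{no}
\sum_{\lambda}T^{|\lambda|}\prod_{c\in\lambda}\Big(1-\frac{s^2}{h(c)^2}\Big)
=\prod_{n\ge1}(1-T^n)^{s^2-1}.
\end{equation}

Formula \eqref{no} was found by Nekrasov and Okounkov \cite{NO} in gauge theory,
and independently by Westbury \cite{Wes} and Han \cite{Han10}, who used the
Macdonald identities. Borodin \cite{Bor} related it to the periodic Schur process.
Theorem~\ref{qno} was derived from the Macdonald identities in \cite{DH} and from
the cyclic symmetry of the topological vertex in \cite{INRS}. A $(q,t)$-extension
is proved in \cite{CRV,RW}, and versions for other affine root systems in
\cite{Pet,Wah}.

\medskip

The hook-length formulas for a fixed shape have direct bijective proofs. Among them
are those of Hillman and Grassl \cite{HG} and of Novelli, Pak and Stoyanovskii
\cite{NPS} for ordinary shapes, and those of Fischer \cite{Fi} and Konvalinka
\cite{Kon} for shifted shapes. Han \cite{Han08} asked for direct proofs of several
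consequences of \eqref{no}, and suggested that an extension of the
Robinson--Schensted--Knuth (RSK) correspondence should be involved. To our
knowledge no bijective proof of \eqref{eqno} or \eqref{no} has been given. In this
paper we give one for \eqref{eqno}.

Both sides of \eqref{eqno} count simple objects. Let $\N=\{0,1,\dots\}$. An
\emph{entry} is a quadruple $e\in\N\times\N\times\{0,1\}\times\{0,1\}$. Its size is
$|e|=e_1+e_2+e_3+e_4$ and its \emph{twist} is $\tw(e)=e_3-e_4$, so that
$\varphi(z)=\sum_ez^{|e|}u^{\tw(e)}$. The left side of \eqref{eqno} counts the set
$\mathcal F$ of \emph{hook fillings} $(\lambda,F)$, where $F$ assigns an entry to
every cell of $\lambda$, with weight
$$
T^{|\lambda|}\prod_{c\in\lambda}q^{h(c)|F(c)|}u^{\tw F(c)}.
$$
The right side counts the set $\mathcal G$ of pairs $(\mu,G)$, where $\mu$ is a
partition and $G$ assigns an entry to every triple of positive integers, almost
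always zero. The weight is
$$
T^{|\mu|}\prod_{i,j,n\ge1}\big(T^nq^{i+j-1}\big)^{|G(i,j,n)|}u^{\tw G(i,j,n)}.
$$
Our main theorem (Theorem~\ref{main}) is an explicit weight-preserving bijection
from $\mathcal F$ to $\mathcal G$. As with the Hillman--Grassl proof of the
classical formula, the limit $q\to1$ is taken on generating functions. We do not
obtain a separate bijection for \eqref{no}, and we do not treat the
$(q,t)$-extension.

\section{The quarter turn}\label{turn}

In this section we introduce the objects that lie between $\mathcal F$ and
$\mathcal G$, and the operation on them that makes the proof work.

\head{Notation.}
The cell $(i,j)$ lies on \emph{diagonal} $j-i$. Let $f_\lambda(d)$ be the number of
cells of $\lambda$ on diagonal $d$. A \emph{path} is a function $b:\Z\to\Z$ with
$b(k)-b(k-1)=\pm1$ for all $k$. We call \emph{step $k$} of $b$ \emph{up} or
\emph{down} according to this sign. The \emph{profile}
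$$
\omega_\lambda(d)=|d|+2f_\lambda(d)
$$
is a path, and every path that equals $|d|$ for large $|d|$ is the profile of
exactly one partition. The cells of $\lambda$ correspond to the pairs $x<y$ of an
up-step $x$ and a down-step $y$ of $\omega_\lambda$: the cell $c=(i,j)$ has
$x=j-\lambda'_j$ and $y=\lambda_i-i+1$, so that $h(c)=y-x$.

\head{Marked strips.}
A \emph{strip} is a skew shape $\nu/\mu$, possibly empty, with at most one cell on
each diagonal. Its connected components are called \emph{ribbons}. They occupy the
maximal intervals of diagonals met by the strip. The \emph{head} of a ribbon is
its cell on the largest diagonal. Every other cell has a neighbour in the ribbon
either above it or to its right, but not both.

A \emph{marked strip} is a chain of partitions $\mu\subseteq\xi\subseteq\nu$ in
which $\xi/\mu$ is horizontal (no two cells in a column) and $\nu/\xi$ is vertical
(no two cells in a row). The cells of $\nu/\xi$ are called \emph{primed}. A cell of
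$\nu/\mu$ with a neighbour in $\nu/\mu$ above it must be primed, and one with a
neighbour to its right must be unprimed. These conditions are also sufficient, and
they exclude a $2\times2$ square. Hence a marked strip is a strip together with a
free choice, for each ribbon, of whether its head is primed.

\head{Sequences along a path.}
Let $b$ be a path. A \emph{$b$-sequence with end $\lambda$} is a sequence of
partitions $\tau=(\tau^k)_{k\in\Z}$ with $\tau^k=\lambda$ for large $|k|$,
together with a marked strip $\tau^k/\tau^{k-1}$ for each up-step $k$ of $b$ and a
marked strip $\tau^{k-1}/\tau^k$ for each down-step $k$. Its \emph{volume} is
$$
\vol(\tau)=\sum_k\big(|\tau^k|-|\lambda|\big).
$$
Its \emph{twist} $\tw(\tau)$ is the number of primed cells at up-steps minus the
number of primed cells at down-steps.

\head{Surfaces.}
Let $[k,d]$ denote the unit square with opposite corners $(k-1,d-1)$ and $(k,d)$.
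It is a \emph{saddle} of a function $H:\Z^2\to\Z$ if
$$
H(k-1,d-1)=H(k,d)<H(k-1,d)=H(k,d-1).
$$
Let $a$ and $b$ be paths. An \emph{$(a,b)$-surface} is a function $H$, together
with a sign $\pm1$ on each saddle, such that $H$ changes by $\pm1$ along every edge
of the square lattice and $H(k,d)=a(d)-b(k)$ at all but finitely many points.

A $b$-sequence $\tau$ with end $\lambda$ defines the $(\omega_\lambda,b)$-surface
\begin{equation}\label{surf}
H(k,d)=\omega_{\tau^k}(d)-b(k).
\end{equation}
Each ribbon produces one saddle. We give it the sign $+$ if the ribbon belongs to an
up-step and has a primed head, or to a down-step and has an unprimed head.
Otherwise we give it the sign $-$. We show in Lemma~\ref{surfaces} that this is a
bijection, so sequences and surfaces may be identified.

\algo{{\bf TURN.} Given an $(\omega_\emptyset,\omega_\lambda)$-surface $H$, put
$$H^*(k,d)=-H(d,-k).$$
The saddle $[k,d]$ of $H$ becomes the saddle $[1-d,k]$ of $H^*$. Reverse its sign.}

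The result is an $(\omega_\lambda,\omega_\emptyset)$-surface. So TURN takes an
$\omega_\lambda$-sequence with end $\emptyset$ to an $\omega_\emptyset$-sequence
with end $\lambda$. Before the turn $\lambda$ is the path, and this produces
hook-lengths. After the turn $\lambda$ is the end, and this allows us to sum over
it.

\head{The bijection from $\mathcal F$ to $\mathcal G$.}
An \emph{array over $b$} assigns an entry $E(x,y,n)$, almost always zero, to each
triple such that
$$
x\text{ is an up-step},\qquad y\text{ is a down-step},\qquad n\in\N,\qquad
x<y\ \text{ if }n=0.
$$
The Algorithm UNWIND of Section~\ref{unwind} converts a $b$-sequence into a
partition and an array over $b$. Its inverse is called WIND.

\algo{Let $(\lambda,F)\in\mathcal F$.

1. Regard $F$ as an array over $\omega_\lambda$ that vanishes for $n\ge1$. Apply
WIND to $(\emptyset,F)$. This gives an $\omega_\lambda$-sequence $\kappa$ with end
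$\emptyset$.

2. Apply TURN to $\kappa$. This gives an $\omega_\emptyset$-sequence $\tau$ with end
$\lambda$.

3. Apply UNWIND to $\tau$. This gives a pair $(\mu,E)$. Let $G(i,j,n)$ be
$E(i,1-j,n)$ with its last two components exchanged.}

\begin{theo}\label{main}
The map $(\lambda,F)\mapsto(\mu,G)$ is a weight-preserving bijection from
$\mathcal F$ to $\mathcal G$. Moreover, consider the cells on diagonal $0$ of all the
partitions $\kappa^k$. Exactly $\sum_{j,n}|G(i,j,n)|$ of them have $i-1$ cells below
them, and exactly $\sum_{i,n}|G(i,j,n)|$ of them have $j-1$ cells to their right.
\end{theo}

The second assertion refines \eqref{eqno} by two infinite families of statistics.
In particular it tells us what a truncation of the product counts.

\begin{cor}
The hook fillings for which every $\kappa^k$ has at most $M$ rows and at most $N$
columns have the generating function
$$
\prod_{n\ge1}\bigg(\frac1{1-T^n}\prod_{i=1}^M\prod_{j=1}^N
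\varphi\big(T^nq^{i+j-1}\big)\bigg).
$$
\end{cor}

Surfaces on a half-plane lead to shifted shapes. A \emph{shifted hook filling} is a
strict partition $\lambda$, say with $r$ parts, together with an entry $F(c)$ in each
cell of its shifted diagram, such that the entries in column $r$ satisfy $e_3=e_4$.

\begin{theo}\label{shifted}
There is an explicit bijection from shifted hook fillings $(\lambda,F)$ to pairs of a
strict partition $\mu$ and a family of integers $(G(i,j,n))_{i,j,n\ge1}$, almost all
zero, such that
\begin{align*}
|\lambda|&=|\mu|+\sum n\,|G(i,j,n)|,\\
\sum_ch^*(c)|F(c)|&=\sum(i+j-1)|G(i,j,n)|.
\end{align*}
Consequently, with $c$ running over the shifted diagram,
\begin{multline*}
\sum_{\lambda\ \mathrm{strict}}T^{|\lambda|}
\prod_{c}\bigg(\frac{1+q^{h^*(c)}}{1-q^{h^*(c)}}\bigg)^{2}
\prod_{i=1}^r\frac{1+q^{2\lambda_i}}{(1+q^{\lambda_i})^2}\\
=\prod_{n\ge1}(1+T^n)\prod_{i,j,n\ge1}\frac{1+T^nq^{i+j-1}}{1-T^nq^{i+j-1}}.
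\end{multline*}
\end{theo}

Identities of this kind, written as sums over doubled distinct partitions, are
derived from the Macdonald identities in \cite{Pet,Wah}. Here too it is the
bijection that we claim as new.

Finally we may use two arbitrary profiles. Let $\Pi(T)$ be the right side of
\eqref{eqno}, and put
$$
Z(p,T)=\Pi(T)\sum_\nu p^{|\nu|}\prod_{c\in\nu}\bigg(\varphi\big(q^{h(c)}\big)
\prod_{n\ge1}\varphi\big(T^nq^{h(c)}\big)\varphi\big(T^nq^{-h(c)}\big)\bigg).
$$
This is a power series in $p$ and $T$ whose coefficients are Laurent series in $q$.
The sum is the elliptic Nekrasov--Okounkov sum, which generates equivariant elliptic
genera of Hilbert schemes of points in the plane. The symmetry $Z(p,T)=Z(T,p)$ is a
consequence of Waelder's product formula for these genera, see
\cite[Appendix]{RW}. We obtain it from a reflection.

\begin{theo}\label{elliptic}
The series $Z(p,T)\prod_{i,j\ge1}\varphi(q^{i+j-1})$ is the generating function of a
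set of surfaces on which $H(k,d)\mapsto H(d,k)$ is an involution. This involution
exchanges the exponents of $p$ and $T$ and preserves those of $q$ and $u$.
\end{theo}

Several ingredients are known. The local rules in UNWIND are those of the RSK and
dual RSK correspondences, see \cite{Fo,PP,B6}. Their iteration around a cylinder
goes back to Sagan and Stanley \cite{SS}, see also \cite{IMS}. We include proofs for
completeness. Height functions with signed saddles encode domino tilings
\cite{EKLP}, and such tilings are cut into sequences of partitions in \cite{BCC}.
The idea of cutting one surface in different directions underlies the cyclic
symmetry of the topological vertex \cite{ORV}. The new step is TURN, which shows
that the two sides of \eqref{eqno} count the same surfaces, with no additional
factor.

\medskip

Section~\ref{unwind} describes UNWIND, Section~\ref{examples} contains examples, and
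Section~\ref{wind} describes WIND. Theorems~\ref{main} and~\ref{elliptic} are proved
in Section~\ref{proof}, and Theorem~\ref{shifted} in Section~\ref{shift}.

\section{The Algorithm UNWIND}\label{unwind}

\head{Walks.}
Let $\tau$ be a $b$-sequence with end $\lambda$, and choose $N$ such that
$\tau^k=\lambda$ for $|k|\ge N$. Go through the steps $-N<k\le N$ in increasing
order. Write two \emph{rising} letters $x,x'$ for an up-step $x$, and two
\emph{falling} letters $y',y$ for a down-step $y$, in these orders. A rising letter
adds cells and a falling letter removes cells. The cells form a horizontal strip if
the letter is unprimed and a vertical strip if it is primed. In this way $\tau$
becomes a \emph{walk} of partitions from $\lambda$ to $\lambda$, with one move for
each letter.

\head{Flipping a peak.}
Suppose that a rising letter $X$ is followed immediately by a falling letter $Y$. A
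\emph{flip} replaces
$$
\text{the \emph{peak}}\quad\alpha\xrightarrow{X}\nu\xrightarrow{Y}\beta
\qquad\text{by a \emph{valley}}\quad\alpha\xrightarrow{Y}\eta\xrightarrow{X}\beta
$$
and produces a number $m$. There are three cases.

\smallskip

\emph{Case 1: both letters are unprimed.} Put $m=\nu_1-\max(\alpha_1,\beta_1)$ and
$$
\eta_i=\min(\alpha_i,\beta_i)+\max(\alpha_{i+1},\beta_{i+1})-\nu_{i+1}\qquad(i\ge1).
$$

\emph{Case 2: both letters are primed.} Apply Case~1 to the conjugates of
$\alpha,\nu,\beta$, and conjugate the resulting partition.

\smallskip

\emph{Case 3: exactly one letter is primed.} Assume that it is $Y$; otherwise
exchange the roles of $\alpha$ and $\beta$. With $\alpha_0=\infty$, let
\begin{align*}
I&=\{i:\alpha_i\le\beta_i<\alpha_{i-1}\}=\{i_0<i_1<\dots<i_s\},\\
J&=\{i:\beta_{i+1}<\alpha_i\le\beta_i\}=\{j_1<\dots<j_s\}.
\end{align*}
(We show in Lemma~\ref{local} that $|I|=|J|+1$.) Put $m=\nu_{i_0}-\beta_{i_0}$ and
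$\eta_{j_l}=\alpha_{j_l}-(\nu_{i_l}-\beta_{i_l})$ for $1\le l\le s$. For $i\notin J$
put $\eta_i=\min(\alpha_i,\beta_i)$.

\algo{{\bf UNWIND.} Start with the walk of $\tau$ and perform the following
\emph{round} for $n=0,1,2,\dots$

1. Flip peaks until none is left. Store the number produced by the letters $X,Y$ as
$m_n(X,Y)$.

2. The walk now falls to a partition $\eta$ and rises again. If it is constant, put
$\mu=\eta$ and stop. Otherwise move the falling part behind the rising part, so that
the walk starts and ends at $\eta$.

The output consists of $\mu$ and the array
$$E(x,y,n)=\big(m_n(x,y),\,m_n(x',y'),\,m_n(x',y),\,m_n(x,y')\big),$$
where numbers that were never stored are $0$.}

\section{Examples}\label{examples}

We start from the sequence $\kappa$ and compute both $F$ and $(\mu,G)$ from it. We
write $\bar1$ for the step $-1$ and omit letters that do not change the partition.

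\begin{ex}
Let $\lambda=(2,1)$. The steps $\bar1,0,1,2$ of $\omega_\lambda$ are up, down, up,
down. Let $\kappa$ have the walk
$$
\emptyset\xrightarrow{\bar1}(2)\xrightarrow{0}(1)\xrightarrow{1'}(2)
\xrightarrow{2}\emptyset .
$$
The flips of $(\bar1,0)$, $(1',2)$ and $(\bar1,2)$ each produce $m=1$. Hence
$$
F(2,1)=(1,0,0,0),\qquad F(1,2)=(0,0,1,0),\qquad F(1,1)=(1,0,0,0),
$$
and the weight is $T^3q^5u$. The surfaces $H$ and $H^*$ are
$$
\begin{array}{r|rrrr}
k\backslash d&-1&0&1&2\\ \hline
-2&-1&-2&-1&0\\
-1&-2&-1&0&-1\\
0&-1&0&-1&0\\
1&-2&-1&0&-1\\
2&-1&-2&-1&0
\end{array}
\qquad\text{and}\qquad
\begin{array}{r|rrrrr}
k\backslash d&-2&-1&0&1&2\\ \hline
-2&0&1&0&1&0\\
-1&1&0&1&0&1\\
0&2&1&0&1&2\\
1&1&2&1&2&1
\end{array}
$$
The saddles $[-1,2]$, $[0,1]$, $[1,2]$, $[2,0]$ of $H$ have signs $-,+,+,+$. They
become the saddles $[-1,-1]$, $[0,0]$, $[-1,1]$, $[1,2]$ of $H^*$, with signs
$+,-,-,-$. Adding $|k|$ to row $k$ of $H^*$ gives the profiles of
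$(2,1),(1),\emptyset,(2,1)$, and $\tau$ has the walk
$$
(2,1)\xrightarrow{\bar1'}(1,1)\xrightarrow{\bar1}(1)\xrightarrow{0'}\emptyset
\xrightarrow{1}(2)\xrightarrow{1'}(2,1).
$$
Round $0$ has no flips. In round $1$ the letter $1'$ passes $\bar1',\bar1,0'$. This
produces $m=0,0,1$ and leaves the walk
$$
\emptyset\xrightarrow{1}(2)\xrightarrow{\bar1'}(1)\xrightarrow{\bar1}\emptyset .
$$
Then the letter $1$ passes $\bar1'$ and $\bar1$, producing $m=1$ both times. Hence
$\mu=\emptyset$, $G(1,1,1)=(0,1,0,0)$ and $G(1,2,1)=(1,0,1,0)$. The weight is
$Tq\cdot(Tq^2)^2u=T^3q^5u$.
\end{ex}

\begin{ex}
Let $|\lambda|=2$, and let $F$ be $(1,0,0,0)$ in the cell of hook-length $1$ and zero
in the other cell. The weight is $T^2q$, and round $1$ starts with
$(1)\xrightarrow{1}\lambda\xrightarrow{0}(1)$. For $\lambda=(2)$ the flip gives
$m=1$ and $\eta=(1)$, so $\mu=(1)$ and $G(1,1,1)=(1,0,0,0)$. For $\lambda=(1,1)$ it
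gives $m=0$ and $\eta=\emptyset$. One more round is needed, and we obtain
$\mu=\emptyset$ and $G(1,1,2)=(1,0,0,0)$.
\end{ex}

\section{The Algorithm WIND}\label{wind}

The formulas for a flip can be solved for $\nu$ when $\eta$ and $m$ are given. We
call this \emph{undoing} the flip. Let $\mu$ be a partition and $E$ an array over
$b$. Choose $N$ and $R$ such that $E(x,y,n)$ is zero unless $-N<x,y\le N$ and
$n\le R$. Let $w$ be the word that Section~\ref{unwind} attaches to the steps
$-N<k\le N$. Throughout, the rising letters keep their relative order in $w$, and so
do the falling letters.

\algo{{\bf WIND.} Start with the constant walk at $\mu$ in which all falling letters
precede all rising letters. Read the numbers $m_n(X,Y)$ from $E$.

1. For $n=R$ down to $n=1$: undo flips, using the numbers $m_n$, until all rising
letters precede all falling letters. Then move the falling part to the front.

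2. Undo flips, using the numbers $m_0$, until the word of the walk is $w$.

The output is the $b$-sequence with this walk.}

\begin{theo}\label{key}
For every path $b$, UNWIND is a bijection from the $b$-sequences $\tau$, with arbitrary
end $\lambda$, to the pairs of a partition $\mu$ and an array $E$ over $b$. Its inverse
is WIND. The size of the strip at step $k$ is the sum of $|E(x,y,n)|$ over the triples
with $k\in\{x,y\}$, and
\begin{gather*}
|\lambda|=|\mu|+\sum n\,|E(x,y,n)|,\\
\vol(\tau)=\sum(y-x)|E(x,y,n)|,\qquad \tw(\tau)=\sum\tw E(x,y,n).
\end{gather*}
\end{theo}

\section{The Proofs of Theorems~\ref{key}, \ref{main} and \ref{elliptic}}\label{proof}

\subsection{The local rules}

\begin{lem}\label{local}
Fix $\alpha,\beta,X,Y$. The flip is a bijection from the peaks $\nu$ to the pairs of a
valley $\eta$ and a number $m$, where $m\in\N$ in Cases~1 and~2 and $m\in\{0,1\}$ in
Case~3. It satisfies
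\begin{equation}\label{size}
|\nu|+|\eta|=|\alpha|+|\beta|+m.
\end{equation}
\end{lem}

\begin{proof}
In Case~1 the peaks are described by $\nu_1\ge\max(\alpha_1,\beta_1)$ and
$$
\max(\alpha_{i+1},\beta_{i+1})\le\nu_{i+1}\le\min(\alpha_i,\beta_i)\qquad(i\ge1).
$$
The valleys are described by the condition that $\eta_i$ lies in this same interval.
The flip reflects each interval, and summing over $i$ gives \eqref{size}. Case~2
follows by conjugation.

In Case~3 the peaks and the valleys are described by
\begin{align*}
\max(\alpha_i,\beta_i)&\le\nu_i\le\min(\alpha_{i-1},\beta_i+1),\\
\max(\alpha_i-1,\beta_{i+1})&\le\eta_i\le\min(\alpha_i,\beta_i),
\end{align*}
respectively. Each system is solvable if and only if
$\beta_{i+1}\le\alpha_i\le\beta_i+1$ for all $i$, which we now assume. Then $\nu_i$ has
two possible values if $i\in I$ and one otherwise, and the same holds for $\eta_i$ and
$J$. So both assertions follow from the definition of the flip once we know that
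$|I|=|J|+1$.

Let $a_i,c_i\in\{0,1\}$ be the truth values of $\beta_i<\alpha_{i-1}$ and of
$\alpha_i\le\beta_i$. If $c_i=0$, then $\alpha_i>\beta_i$, and so $a_i=a_{i+1}=1$.
Therefore $a_ic_i-c_ia_{i+1}=a_i-a_{i+1}$ for every $i$. Summing over $i$ gives
$|I|-|J|=a_1=1$.
\end{proof}

Equation \eqref{size} says that a flip shortens the strips of both letters by $m$. In
particular, a letter with an empty strip produces $m=0$, keeps an empty strip, and
leaves the strip of the other letter unchanged. Thus the choice of $N$ does not affect
UNWIND.

\subsection{UNWIND and WIND are inverse to each other}\label{inverse}

Draw a word as a lattice path, with one direction for rising letters and another for
falling letters. A flip moves the path across a unit square. The number $m$ and the
partition at the new corner depend only on the partitions at the other three corners.
Hence the result of a round does not depend on the order of the flips, and we may fix
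an order that depends only on the word. Each pair of a rising letter and a later
falling letter is flipped exactly once. So the stored numbers form an array over $b$.

Let $\lambda^{(n)}$ be the partition at which the walk starts at the beginning of round
$n$, so that $\lambda^{(0)}=\lambda$. Unless the algorithm stops in round $n$, we have
$\lambda^{(n+1)}\subsetneq\lambda^{(n)}$. Hence it stops. We may let it run on, since
further rounds leave a constant walk unchanged and store zeros.

Fix $N$ and $R$. By Lemma~\ref{local}, running the algorithm up to the last flip of
round $R$ is a bijection. Its domain is the set of closed walks with word $w$. Its range
is the set of pairs consisting of a closed walk with all falling letters first and an
array supported on $-N<x,y\le N$, $n\le R$. The walks for which UNWIND has stopped by
round $R$ correspond to the pairs whose walk is constant. On these pairs WIND retraces
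the steps of UNWIND. Letting $N$ and $R$ grow proves the first two assertions of
Theorem~\ref{key}.

At the end all strips are empty. So at any time the size of the strip of a letter is the
sum of the numbers that this letter has yet to produce. This gives the size $s_k$ of the
strip of $\tau$ at step $k$. Applied to the primed letters it gives
$$
\tw(\tau)=\sum\big(m_n(x',y)+m_n(x',y')\big)-\sum\big(m_n(x,y')+m_n(x',y')\big),
$$
which is $\sum\tw E(x,y,n)$. Applied to the rising letters after round $l$ it gives
$$
|\lambda^{(l)}|-|\lambda^{(l+1)}|=\sum_{n>l}\sum_{x,y}|E(x,y,n)|,
$$
and summing over $l\ge0$ gives the formula for $|\lambda|$. Finally, summation by parts
shows that $\vol(\tau)=\sum_yys_y-\sum_xxs_x$, where $y$ runs over the down-steps and
$x$ over the up-steps. This equals $\sum(y-x)|E(x,y,n)|$. Theorem~\ref{key} is proved.
\qed

\subsection{The main lemmas}

For a function $W$ on $\Z^2$, define its mean slopes on the square $[k,d]$ by
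\begin{align*}
2\,\partial_1W&=W(k,d)+W(k,d-1)-W(k-1,d)-W(k-1,d-1),\\
2\,\partial_2W&=W(k,d)-W(k,d-1)+W(k-1,d)-W(k-1,d-1).
\end{align*}
For an $(a,b)$-surface, define the finitely supported function $V$ by
$$
H(k,d)=a(d)-b(k)+2V(k,d).
$$
The next lemma expresses volume and twist in a way that treats the two coordinates alike.

\begin{lem}\label{surfaces}
The rule \eqref{surf} is a bijection from $b$-sequences with end $\lambda$ to
$(\omega_\lambda,b)$-surfaces. If $\sigma$ is the sum of the signs of all saddles, then
$$
\vol(\tau)=\sum_{\text{points}}V,\qquad
\tw(\tau)=\frac\sigma2-\sum_{\text{squares}}\partial_1V\,\partial_2V .
$$
\end{lem}

\begin{proof}
Let $H$ be an $(\omega_\lambda,b)$-surface. For each $k$, the function
$H(k,\cdot)+b(k)$ is a path that equals $|d|$ for large $|d|$. So it is the profile of a
partition $\tau^k$, and $\tau^k=\lambda$ for large $|k|$. Put
$\varepsilon_k=b(k)-b(k-1)$. For any sequence of partitions, \eqref{surf} gives
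$$
H(k,d)-H(k-1,d)=2\big(f_{\tau^k}(d)-f_{\tau^{k-1}}(d)\big)-\varepsilon_k .
$$
This is $\pm1$ for all $d$ if and only if $f_{\tau^k}-f_{\tau^{k-1}}$ takes values in
$\{0,\varepsilon_k\}$. That is the condition that a strip is added at an up-step and
removed at a down-step.

The square $[k,d]$ is a saddle if and only if the displayed difference is $+1$ at $d-1$
and $-1$ at $d$. At an up-step this says that $d-1$ is the last diagonal of a ribbon. At a
down-step it says that $d$ is the first diagonal of a ribbon. So saddles correspond to
ribbons and signs correspond to markings, which proves the first assertion. The formula for
the volume follows from $V(k,d)=f_{\tau^k}(d)-f_\lambda(d)$.

As many cells are added along $\tau$ as are removed. Hence we obtain $2\tw(\tau)$ by
counting each primed cell at step $k$ as $\varepsilon_k$ and each unprimed cell as
$-\varepsilon_k$. The heads contribute $\sigma$.

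Consider a cell at step $k$, on diagonal $d-1$, that is not a head. The strip also meets
diagonal $d$, so the profiles of $\tau^{k-1}$ and $\tau^k$ have the same slope $s=\pm1$
between $d-1$ and $d$. If $s=1$, the next cell of the ribbon lies to the right and our cell
is unprimed. If $s=-1$, the next cell lies above and our cell is primed. So the cell
contributes $-\varepsilon_ks$, which is the value of $-\partial_1V\,\partial_2H$ on
$[k,d]$.

On all other squares $[k,d]$ this product vanishes. Indeed, if the strip meets neither of
the diagonals $d-1$ and $d$, then $\partial_1V=0$. If it meets exactly one, then the two
profiles have opposite slopes and $\partial_2H=0$. Therefore
$$
2\tw(\tau)=\sigma-\sum\partial_1V\,\partial_2H .
$$
Now substitute $\partial_2H=\omega_\lambda(d)-\omega_\lambda(d-1)+2\,\partial_2V$. The
terms with $\omega_\lambda$ disappear, because for fixed $d$ the sum of $\partial_1V$ over
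$k$ telescopes to $0$.
\end{proof}

\begin{lem}\label{quarter}
TURN is a bijection from the $\omega_\lambda$-sequences $\kappa$ with end $\emptyset$ to the
$\omega_\emptyset$-sequences $\tau$ with end $\lambda$. It satisfies
$\vol(\tau)=-\vol(\kappa)$, $\tw(\tau)=-\tw(\kappa)$ and
\begin{equation}\label{dual}
f_{\tau^k}(d)+f_{\kappa^d}(-k)=f_\lambda(d).
\end{equation}
\end{lem}

\begin{proof}
If $H(k,d)=|d|-\omega_\lambda(k)+2V(k,d)$, then
$$
H^*(k,d)=\omega_\lambda(d)-|k|+2V^*(k,d),\qquad\text{where }V^*(k,d)=-V(d,-k).
$$
The last equation is \eqref{dual}. The rotation exchanges the two diagonals of a square, and
the negation exchanges high and low corners. So saddles correspond to saddles, and TURN is a
bijection between the two sets of surfaces.

The values of $\partial_1V^*$ and $\partial_2V^*$ on $[1-d,k]$ are those of $\partial_2V$ and
$-\partial_1V$ on $[k,d]$. Hence $\sum V$ and $\sum\partial_1V\,\partial_2V$ change sign, and
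$\sigma$ changes sign by definition. Now apply Lemma~\ref{surfaces}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By the formula for $|\lambda|$ in Theorem~\ref{key}, a sequence has end $\emptyset$ if and only
if UNWIND returns the empty partition and an array that vanishes for $n\ge1$. For the path
$\omega_\lambda$ such arrays are the fillings $F$ of $\lambda$. So Step~1 is a bijection onto
the $\omega_\lambda$-sequences with end $\emptyset$, and
$$
\vol(\kappa)=\sum_ch(c)|F(c)|,\qquad\tw(\kappa)=\sum_c\tw F(c).
$$
By Lemma~\ref{quarter}, as $\lambda$ runs over all partitions, Steps~1 and~2 map $\mathcal F$
bijectively onto the set of all $\omega_\emptyset$-sequences. The weight of $(\lambda,F)$ is
$T^{|\lambda|}q^{-\vol(\tau)}u^{-\tw(\tau)}$.

The up-steps of $\omega_\emptyset$ are $x=i\ge1$ and its down-steps are $y=1-j\le0$. Thus there
are no triples with $n=0$, and $x-y=i+j-1$. By Theorem~\ref{key}, Step~3 is a bijection onto
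$\mathcal G$, with
\begin{gather*}
|\lambda|=|\mu|+\sum n\,|G(i,j,n)|,\\
-\vol(\tau)=\sum(i+j-1)|G(i,j,n)|,\qquad-\tw(\tau)=\sum\tw G(i,j,n).
\end{gather*}
So the weights agree.

The sum $\sum_{j,n}|G(i,j,n)|$ is the size of the strip of $\tau$ at step $i$. By \eqref{dual}
this size is $\sum_d\big(f_{\kappa^d}(1-i)-f_{\kappa^d}(-i)\big)$. The summand is the number of
cells on diagonal $0$ of $\kappa^d$ that have exactly $i-1$ cells below them. The last assertion
follows in the same way from step $1-j$. \qed

\subsection{Proof of Theorem~\ref{elliptic}}

Take all $(\omega_\lambda,-\omega_\nu)$-surfaces, for all partitions $\lambda$ and $\nu$, with
weight $T^{|\lambda|}p^{|\nu|}q^{\vol}u^{\tw}$. Here
$H(k,d)=\omega_\lambda(d)+\omega_\nu(k)+2V(k,d)$. Transposition exchanges $\lambda$ and $\nu$
and maps saddles to saddles, whose signs we keep. By Lemma~\ref{surfaces} it preserves volume
and twist.

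For fixed $\nu$, Theorem~\ref{key} gives the generating function
$$
p^{|\nu|}\prod_{n\ge1}\frac1{1-T^n}\prod_{(x,y,n)}\varphi\big(T^nq^{y-x}\big),
$$
where the triples are those of the path $-\omega_\nu$. Let $t\ge1$, and let $g_t$ be the number
of cells of $\nu$ with hook-length $t$. There are $g_t$ pairs with $x-y=t$. In each residue class
modulo $t$ the steps of $-\omega_\nu$ begin with up-steps and end with down-steps, so there is one
more change from up to down than from down to up. Hence there are $g_t+t$ pairs with $y-x=t$.
Inserting these counts and summing over $\nu$ gives the stated series. \qed

\section{The Proof of Theorem~\ref{shifted}}\label{shift}

For a strict partition $\lambda$ and $d\ge0$ we now let $f_\lambda(d)=\#\{i:\lambda_i>d\}$ count
the cells on diagonal $d$ of the shifted diagram, and we put $\omega_\lambda(d)=d+2f_\lambda(d)$.
This is a path on $\N$ whose down-steps are the parts of $\lambda$. Every path on $\N$ that
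eventually equals $d$ arises from exactly one strict partition. We follow the three steps of the
ordinary case.

\subsection{Symmetric sequences}

Put $b(k)=\omega_\lambda(|k|)$. Steps $k$ and $1-k$ of $b$ have opposite directions, so
$\kappa^k\mapsto\kappa^{-k}$ is an involution on the $b$-sequences of ordinary partitions with end
$\emptyset$. It reverses the walk. The flips commute with reversal by their definition. So under
UNWIND the involution moves the entry at $(x,y,0)$ to $(1-y,1-x,0)$ and exchanges its last two
components. A symmetric sequence is therefore given by one entry for each orbit of pairs $x<y$,
with $e_3=e_4$ if the orbit is a single pair. (In an orbit of two pairs we use the one with
smaller $x$.)

For $k\ge1$ define $\ell(k)=\ell(1-k)$ to be $k$ if $k$ is a part of $\lambda$, and $-k$
otherwise. Then $\ell$ maps the up-steps of $b$, and also the down-steps, bijectively onto
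$$
L=\{\lambda_1,\dots,\lambda_r\}\cup\{-m:m\ge1\text{ is not a part}\}.
$$
For an up-step $x$ and a down-step $y$ we have
$$
\ell(x)+\ell(y)=y-x+\chi(x\le0)-\chi(y\le0),
$$
where $\chi$ is the truth value. This is positive if and only if $x<y$. So the orbits correspond to
the unordered pairs from $L$, with repetition allowed, that have a positive sum. These are
$\{\lambda_i,\lambda_j\}$ with $i<j$, $\{\lambda_i,\lambda_i\}$, and $\{\lambda_i,-m\}$ with
$m<\lambda_i$. We match them with the three kinds of cells in \eqref{shooks}. In this way symmetric
sequences correspond to shifted hook fillings $(\lambda,F)$.

If $s_k$ is the size of the strip at step $k$, then summation by parts and Theorem~\ref{key} give
$$
\sum_{k\ge0}|\kappa^k|=\sum_{k\ge1}\ell(k)s_k
=\frac12\sum_{x<y}\big(\ell(x)+\ell(y)\big)|E(x,y,0)|=\sum_ch^*(c)|F(c)| .
$$

\subsection{Turning a half-plane}

A symmetric sequence is determined by its half $k\ge0$, and that half is arbitrary. By the first
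part of the proof of Lemma~\ref{surfaces}, these halves are the
$(\omega_\emptyset,\omega_\lambda)$-surfaces on the half-plane $k\ge0$. TURN maps them bijectively
onto the $(\omega_\lambda,\omega_\emptyset)$-surfaces on the half-plane $d\ge0$.

We read the latter row by row, as in the same proof. We obtain the sequences of strict partitions
$\tau^k$, equal to $\lambda$ for large $|k|$, in which a strip of the shifted diagram is removed at
each step $k\le0$ and added at each step $k\ge1$. Let $S$ be the indicator function of the diagonals
met by a strip. An added strip carries a sign at each $d\ge1$ with $(S(d-1),S(d))=(1,0)$. A removed
strip carries a sign at each $d\ge1$ with $(S(d-1),S(d))=(0,1)$. By \eqref{dual},
$-\vol(\tau)=\sum_{k\ge0}|\kappa^k|$.

\subsection{The shifted local rule}

We now use one letter for each step, and define peaks and valleys with these signed strips. The
following lemma is a one-variable form of the shifted skew Cauchy identity. Bijections for that
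identity are known from shifted insertion \cite{SS,Fo}; we give a short direct construction.

\begin{lem}\label{slocal}
For strict partitions $\alpha,\beta$ there is an explicit bijection from signed peaks $\nu$ to pairs
of a signed valley $\eta$ and an integer $m\in\Z$, with $|\nu|+|\eta|=|\alpha|+|\beta|+|m|$. If one
strip of the peak is empty, the other strip and its signs are unchanged.
\end{lem}

\begin{proof}
Let $\Delta=f_\beta-f_\alpha$. We may assume $|\Delta|\le1$, since otherwise there are neither peaks
nor valleys. Write
$$
f_\nu=\max(f_\alpha,f_\beta)+K,\qquad f_\eta=\min(f_\alpha,f_\beta)-K'.
$$
Then $K$ and $K'$ are finitely supported $0$-$1$ functions that vanish where $\Delta\ne0$. We need
$\sum K=\sum K'+|m|$.

Consecutive values of $\Delta$ differ by at most $1$. Suppose that $\Delta(d-1)$ and $\Delta(d)$ are
not both zero. Then step $d$ imposes no condition on $K$ or $K'$. The two strips together carry one
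sign at $d$ if $\Delta(d)<\Delta(d-1)$, and none otherwise. This holds for every peak and every
valley, so we simply copy these signs.

It remains to treat each maximal interval on which $\Delta=0$. There $K$ may change from $0$ to $1$
only at a down-step of $\omega_\alpha$, and from $1$ to $0$ only at an up-step. For $K'$ the roles
of up and down are exchanged. Each change carries one sign.

Consider a finite interval first. Weight a signed function by its number of ones. Let $A$ and $B$ be
the sets of signed functions $K$ with last value $0$ and $1$, respectively, and define $A'$ and $B'$
in the same way for $K'$. We write $+$ for disjoint union, $2A$ for $A$ with an extra sign, and $zA$
for $A$ with weights raised by $1$. By induction on the length of the interval we construct a
weighted set $C$ and weight-preserving bijections
$$
A+B\cong(1+z)C\cong A'+B',\qquad A+zC\cong B'+C,\qquad A'+zC\cong B+C .
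$$
For a single diagonal we have $A=A'=1$ and $B=B'=z$, and we take $C=1$. The statement is symmetric in
the primed and unprimed sets, so it suffices to append a down-step. The new sets are
$$
\hat A=A,\qquad\hat B=z(2A+B),\qquad\hat A'=A'+2B',\qquad\hat B'=zB',
$$
and we put $\hat C=A+zC\cong B'+C$. The bijections already constructed give
\begin{align*}
\hat A+\hat B&=(1+z)A+z(A+B)\cong(1+z)(A+zC)=(1+z)\hat C,\\
\hat A'+\hat B'&=(1+z)B'+(A'+B')\cong(1+z)(B'+C)\cong(1+z)\hat C,\\
\hat A+z\hat C&\cong A+zB'+zC\cong\hat B'+\hat C,\\
\hat A'+z\hat C&\cong zA+B'+(1+z+z^2)C\cong\hat B+\hat C .
\end{align*}
Nothing is subtracted in these steps. The bijection $A+B\cong A'+B'$ is the one we need.

The last interval is infinite. It contains $M=\max(\alpha_1,\beta_1)$, and all steps after $M$ are up.
If $K$ has weight $t$ on this interval, cut the interval off after $M+t$. From $M$ on, $K$ is weakly
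decreasing, so the cut does not change the set of functions $K$ of weight $t$. A function $K'$ of weight
$t$ on the cut interval is weakly increasing from $M$ on, and so $K'(M)=0$. It therefore consists of an
admissible function on the infinite interval and a final run of $j\ge0$ ones, which carries a sign if
$j>0$. We apply the bijection for finite intervals, delete this run, and put $m=\pm j$ according to its
sign.

If one strip of the peak is empty, then $K=0$, and hence $K'=0$ and $m=0$. This gives the last assertion.
\end{proof}

With Lemma~\ref{slocal} in place of Lemma~\ref{local}, the argument of Section~\ref{inverse} applies
unchanged, except that there is no twist and $|m|$ replaces $m$ in all size counts. So UNWIND maps our
sequences $\tau$, with arbitrary strict end $\lambda$, bijectively onto the pairs of a strict partition
$\mu$ and a finitely supported family of integers $G(i,j,n)=m_n(i,1-j)$. It satisfies
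$$
|\lambda|=|\mu|+\sum n\,|G(i,j,n)|,\qquad-\vol(\tau)=\sum(i+j-1)|G(i,j,n)| .
$$
Composing the three bijections proves the first part of Theorem~\ref{shifted}. The identity follows by
taking generating functions: all entries are counted by $(1+z)^2/(1-z)^2$, the entries with $e_3=e_4$ by
$(1+z^2)/(1-z)^2$, and the integers by $(1+z)/(1-z)$. \qed

\begin{thebibliography}{99}

\bibitem{B6} D. Betea, C. Boutillier, J. Bouttier, G. Chapuy, S. Corteel and M. Vuleti\'c,
Perfect sampling algorithms for Schur processes, \emph{Markov Process. Related Fields} 24 (2018).

\bibitem{Bor} A. Borodin, Periodic Schur process and cylindric partitions,
\emph{Duke Math. J.} 140 (2007).

\bibitem{BCC} J. Bouttier, G. Chapuy and S. Corteel, From Aztec diamonds to pyramids: steep tilings,
\emph{Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{CRV} E. Carlsson and F. Rodriguez Villegas, Vertex operators and character varieties,
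\emph{Adv. Math.} 330 (2018).

\bibitem{DH} P.-O. Dehaye and G.-N. Han, A multiset hook length formula and some applications,
\emph{Discrete Math.} 311 (2011).

\bibitem{EKLP} N. Elkies, G. Kuperberg, M. Larsen and J. Propp, Alternating-sign matrices and domino
tilings, \emph{J. Algebraic Combin.} 1 (1992).

\bibitem{Fi} I. Fischer, A bijective proof of the hook-length formula for shifted standard tableaux,
arXiv:math/0112261.

\bibitem{Fo} S. Fomin, Schur operators and Knuth correspondences,
\emph{J. Combin. Theory Ser. A} 72 (1995).

\bibitem{Han08} G.-N. Han, An explicit expansion formula for the powers of the Euler product in terms of
partition hook lengths, arXiv:0804.1849.

\bibitem{Han10} G.-N. Han, The Nekrasov--Okounkov hook length formula: refinement, elementary proof,
extension and applications, \emph{Ann. Inst. Fourier} 60 (2010).

\bibitem{HG} A. P. Hillman and R. M. Grassl, Reverse plane partitions and tableau hook numbers,
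\emph{J. Combin. Theory Ser. A} 21 (1976).

\bibitem{IMS} T. Imamura, M. Mucciconi and T. Sasamoto, Skew RSK dynamics: Greene invariants, affine
crystals and applications to $q$-Whittaker polynomials, arXiv:2106.11922.

\bibitem{INRS} A. Iqbal, S. Nazir, Z. Raza and Z. Saleem, Generalizations of Nekrasov--Okounkov identity,
\emph{Ann. Comb.} 16 (2012).

\bibitem{Kon} M. Konvalinka, Hook, line and sinker: a bijective proof of the skew shifted hook-length
formula, arXiv:1809.02389.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{NO} N. Nekrasov and A. Okounkov, Seiberg--Witten theory and random partitions, in
\emph{The Unity of Mathematics}, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem{NPS} J.-C. Novelli, I. Pak and A. V. Stoyanovskii, A direct bijective proof of the hook-length
formula, \emph{Discrete Math. Theor. Comput. Sci.} 1 (1997).

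\bibitem{ORV} A. Okounkov, N. Reshetikhin and C. Vafa, Quantum Calabi--Yau and classical crystals, in
\emph{The Unity of Mathematics}, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem{PP} I. Pak and A. Postnikov, Oscillating tableaux, $S_p\times S_q$-modules, and
Robinson--Schensted--Knuth correspondence, in \emph{Proceedings of FPSAC 1996}.

\bibitem{Pet} M. P\'etr\'eolle, A Nekrasov--Okounkov type formula for $\widetilde C$,
\emph{Adv. in Appl. Math.} 79 (2016).

\bibitem{RW} E. M. Rains and S. O. Warnaar, A Nekrasov--Okounkov formula for Macdonald polynomials,
\emph{J. Algebraic Combin.} 48 (2018).

\bibitem{SS} B. E. Sagan and R. P. Stanley, Robinson--Schensted algorithms for skew tableaux,
\emph{J. Combin. Theory Ser. A} 55 (1990).

\bibitem{Wah} D. Wahiche, Some combinatorial interpretations of the Macdonald identities for affine root
systems and Nekrasov--Okounkov type formulas, arXiv:2306.08071.

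\bibitem{Wes} B. W. Westbury, Universal characters from the Macdonald identities,
\emph{Adv. Math.} 202 (2006).

\end{thebibliography}

\end{document}
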